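\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{Not}{Notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\begin{document}

\title{Unstable $K$-theory of solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We first prove that if $G$ is a torsion-free virtually solvable group
of type $FP_\infty$, then every invertible $n$ by $n$ matrix over
$\Z G$ is a trivial unit times a product of elementary matrices of
the same size, once $n$ exceeds a polynomial in the Hirsch length.
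This comes from a bound for the stable rank of $\Z G$, a ring which
is in general not Noetherian.  Finally we show that the bound on $n$
must grow at least linearly, and that there is no bound for arbitrary
torsion-free solvable linear groups.
\end{abstract}

\keywords{solvable group, Whitehead group, stable rank, elementary
matrix}
\subjclass[2020]{Primary: 19B28; Secondary: 19B10, 16S34}

\maketitle

\section{Introduction} \label{Sintro}

This paper asks how much stabilization is needed to see that the
Whitehead group of a solvable group vanishes.  For a ring $A$, let
$E_n(A)$ denote the subgroup of $\GL_n(A)$ generated by the
elementary matrices.  For a group $G$, let $\pm G\cdot E_n(\Z G)$
denote the set of products $\diag(\pm g,1,\dots,1)\,\varepsilon$ with
$g\in G$ and $\varepsilon\in E_n(\Z G)$.  Then $\Wh(G)=0$ means that
every matrix in $\GL_n(\Z G)$ lies in $\pm G\cdot E_m(\Z G)$ for some
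$m\ge n$, which may depend on the matrix.

Farrell and Linnell \cite[theorem 1.1]{FL} proved that $\Wh(G)=0$
when $G$ is a torsion-free virtually solvable subgroup of
$\GL_k(\mathbb{C})$.  Wegner \cite{Weg} removed the linearity
hypothesis by proving the Farrell--Jones conjecture for all virtually
solvable groups.  That conjecture concerns stable $K$-theory and says
nothing about $m$.  We show that one can take $m=n$.

\begin{Thm} \label{T1}
Let $G$ be a torsion-free virtually solvable group of type
$FP_\infty$ and Hirsch length $h$.  Then
\begin{equation} \label{Emain}
\GL_n(\Z G)=\pm G\cdot E_n(\Z G)
\end{equation}
for all $n\ge 3(h+2)^6$.
\end{Thm}

This covers every virtually solvable group which has a finite
$K(G,1)$.  The simplest non-polycyclic example is
$\Z[\frac12]\rtimes\Z$, which is singled out in \cite[\S 1]{FL}.

Recall that the stable rank $\sr(A)$ is the least $n$ with the
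following property: whenever $L$ is a left ideal and
$L+Ax_1+\dots+Ax_n=A$, there are $l_i\in L$ with
$\sum A(x_i+l_i)=A$.  Theorem \ref{T1} will follow from

\begin{Thm} \label{T2}
Let $G$ be a virtually solvable group of type $FP_\infty$ and Hirsch
length $h$.  Then $\sr(\Z G)<3(h+2)^6$.
\end{Thm}

When $\Z G$ is Noetherian, better bounds are known.  Suslin
\cite{Sus} proved \eqref{Emain} for free abelian $G$ and $n\ge3$.
If $G$ is virtually polycyclic, then $\sr(\Z G)\le h+2$ by Stafford's
stable range theorem \cite{St81}; see also \cite{BLS}.  Together with
\cite{FH}, this gives \eqref{Emain} for $n\ge h+3$ when $G$ is also
torsion-free.  However the group ring of any other virtually solvable
group is not Noetherian, and we know of no earlier bound even for
$\Z[\frac12]\rtimes\Z$.  Nicholson \cite[\S 1.2]{Nic} discusses
cancellation bounds for non-Noetherian group rings, and gives a free
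product which has none.

Our last result shows that the dependence on $h$ is necessary, and
that the theorem of Farrell and Linnell has no unstable form in its
full generality.

\begin{Thm} \label{T3}
Let $n\ge3$ be odd and let $G=\Z^{2n-1}\rtimes\Z$, where a generator
of $\Z$ acts by $-1$.  Then \eqref{Emain} fails.  Furthermore there
is a torsion-free metabelian subgroup of $\GL_3(\mathbb{C})$ for
which \eqref{Emain} fails for every odd $n\ge3$.
\end{Thm}

The first of these groups has $h=2n$, so no bound in Theorem \ref{T1}
can grow more slowly than $h/2$.  We do not know whether a linear
bound holds.  Nor do we settle whether ``type $FP_\infty$'' can be
replaced by ``finite Hirsch length'' or by ``finitely generated''.

Theorem \ref{T2} is proved in Section \ref{ST2}.  In place of the
ascending chain condition we use the fact that a bounded number of
multiples of a regular element suffice to reach any given element of
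some large two-sided ideal.  This fact is proved in the appendix,
Section \ref{Sappendix}.  The other main device is to perturb a
column along a syzygy, so that a relation obtained earlier survives.
This idea comes from Stafford's work on Weyl algebras \cite{St78}.

\section{Stable rank and related required results}

Here we collect some facts which are known, or are variants of known
facts.

\begin{Not}
Modules are left modules unless stated otherwise, and ideals are
two-sided.  The words Noetherian, Ore and order refer to both sides.
We use Goldie's theorem and the basic properties of Krull dimension
and critical modules as in \cite[chapters 2 and 6]{MR}.  An ideal of
an order in a semisimple Artinian ring is \emph{essential} if it
contains a regular element, or equivalently if it lies in no minimal
prime.
\end{Not}

Let $O$ be a ring, let $x_1,\dots,x_n$ be elements of an $O$-module
and let $L$ be a submodule.  A \emph{move} adds to some $x_i$ an
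element of $L+\sum_{j\ne i}Ox_j$.  A sequence of moves turns the
column $x$ into $\gamma(x+l)$ with $\gamma\in\GL_n(O)$ and
$l\in L^n$, and the entries of this column generate the same module
as those of $x+l$.  Thus we may use moves freely when verifying a
stable rank condition.

\begin{Lem} \label{LBV}
If $n>\sr(A)$, then $E_n(A)\lhd\GL_n(A)$ and
$\GL_n(A)/E_n(A)\to K_1(A)$ is an isomorphism.  Also stably free
modules of rank at least $\sr(A)$ are free.
\end{Lem}
\begin{proof}
See \cite{Bas} and \cite{Vas}.
\end{proof}

The next three lemmas adapt Stafford's arguments \cite{St78,St81}.
We give proofs because we need the perturbations to lie in a given
order.

\begin{Lem} \label{LGoldie}
Let $O$ be an order in a semisimple Artinian ring $D$, let $x\in D$,
and let $L$ be an $O$-submodule of $D$ with $Dx+DL=D$.  Then $x+l$ is
invertible for some $l\in L$.
\end{Lem}
\begin{proof}
Choose $x$ in its coset so that $Dx$ has maximal length, and suppose
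$Dx\ne D$.  There is a minimal left ideal $U\subseteq DL$ with
$U\cap Dx=0$.  The left annihilator $Y$ of $x$ is isomorphic to
$D/Dx$, so it contains a copy of $U$ and $YU\ne0$.

The annihilator $I$ of $U\cap L$ in $O$ is an ideal of $O$.  Hence
$DI$ is an ideal of $D$, and it kills $D(U\cap L)=U$.  Since
$Y=D(Y\cap O)$, it follows that $Yl\ne0$ for some $l\in U\cap L$.
Then $D(x+l)$ contains $Yl=U$, and so it contains $Dx\oplus U$, a
contradiction.
\end{proof}

\begin{Lem} \label{Lbounded}
Let $B$ be a semiprime Noetherian ring of Krull dimension at most
$k$, and let $s\in B$ be regular.  Then there are
$\mu_0,\dots,\mu_k\in B$ such that $\sum Bs\mu_j$ contains an
essential ideal.
\end{Lem}
\begin{proof}
Call a module \emph{bounded} if an essential ideal kills it.  Let
$\mathcal{S}_j$ be the class of finitely generated modules having a
finite filtration in which each factor is bounded or has Krull
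dimension less than $j$.  Then $B/Bs\in\mathcal{S}_k$, and the
modules in $\mathcal{S}_0$ are bounded.  Taking $\mu_0=1$, it will
suffice to show that every torsion module $M\in\mathcal{S}_{j+1}$ has
an element $m$ with $M/Bsm\in\mathcal{S}_j$.

We use Noetherian induction on $M\ne0$.  Choose a nonzero submodule
$X$ which is either bounded, or critical of dimension at most $j$.
By induction there is $m$ with $M/(X+Bsm)\in\mathcal{S}_j$.  If $X$
is bounded we are done.  Otherwise choose a regular $c$ with $csm=0$.
As $cs$ is regular, $csx\ne0$ for some $x\in X$.  Then $Bs(m+x)$
meets $X$ nontrivially, so $m+x$ has the required property.
\end{proof}

\begin{Lem} \label{Lorder}
Let $B$ be an Ore localization of a subring $O$, and suppose $B$ is
Noetherian of Krull dimension at most $r$.  Let $n\ge(r+1)(r+2)$, let
$x_1,\dots,x_n\in B$, and let $L$ be an $O$-submodule of $B$ with
$BL+\sum Bx_i=B$.  Then $\sum B(x_i+l_i)=B$ for some $l_i\in L$.  The
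same holds for right modules.
\end{Lem}
\begin{proof}
We use induction on $r$, the zero ring being trivial.  We may factor
out the nilpotent radical of $B$.  Then the image of $O$ is an order
in the Goldie quotient ring of $B$, so by Lemma \ref{LGoldie} a move
makes $x_1$ regular.

Write $y_0,\dots,y_r$ for the next $r+1$ entries, and let $L'$ be the
$O$-module generated by $L$ and the remaining entries.  Clearing a
left denominator gives $w\in L'$ with $Bx_1+\sum By_j+Bw=B$.  Choose
a regular $s$ with $sy_j\in Bx_1$ for all $j$.  By Lemma
\ref{Lbounded}, some $\sum Bs\mu_j$ contains an essential ideal
$\fb$.  Clearing a right denominator, we may assume $\mu_j\in O$.

Replace $y_j$ by $y_j+\mu_jw$.  The quotient of $B$ by the first
$r+2$ entries is now generated by the image of $w$, which is killed
by each $s\mu_j$.  Therefore $\fb$ kills this quotient.  Since
$B/\fb$ has smaller Krull dimension, induction applied to the
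remaining entries finishes the proof.
\end{proof}

The following is the only consequence of the $FP_\infty$ hypothesis
which we shall use.

\begin{Lem} \label{Lgroup}
Let $G$ be virtually solvable of type $FP_\infty$.  Then there are a
nilpotent $N\lhd G$ with $G/N$ finitely generated virtually abelian,
a finitely generated $H\le N$, and $t\in G$, such that
\[
tHt^{-1}\le H\qquad\text{and}\qquad N=\bigcup_{j\ge0}t^{-j}Ht^j.
\]
\end{Lem}
\begin{proof}
By Kropholler \cite{Kr86,Kr93}, $G$ is constructible.  In particular
it is finitely generated and has a nilpotent normal subgroup $N$ with
$G/N$ virtually abelian.  Let $Q_1$ be a free abelian subgroup of
finite index in $G/N$, and let $M$ be the finitely generated
$\Z Q_1$-module $N/N'$.  Let $\Sigma$ be the set of rays of nonzero
homomorphisms $\chi\colon Q_1\to\mathbb{R}$ such that $M$ is not
finitely generated over $\Z Q_\chi$, where
$Q_\chi=\{g\mid\chi(g)\ge0\}$.  By Bieri and Strebel
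\cite[theorem 5.2]{BS}, the compact set $\Sigma$ lies in an open
hemisphere.  So we may choose $q\in Q_1$ on which every
$[\chi]\in\Sigma$ is positive.

Let $\Gamma$ be the image of $\Z Q_1$ in the endomorphism ring of
$M$.  We claim that if $\chi(g)\ge0$ for all $[\chi]\in\Sigma$, then
$g\in\Gamma$ is integral over $\Z$.  If not, some real valuation $v$
on $\Gamma$ is nonnegative on $\Z$ and negative on $g$.  Then
$\chi=v|_{Q_1}$ does not lie in $\Sigma$.  So $\Gamma$ is integral
over the image of $\Z Q_\chi$, and $v\ge0$, a contradiction.

The claim applies to $q$, and to $q^jg^{\pm1}$ for $g$ in a basis of
$Q_1$ and $j$ large.  Hence $M=\bigcup q^{-j}M_0$ for some finitely
generated subgroup $M_0$ with $qM_0\subseteq M_0$.  Lift $q$ to
$t\in G$, lift generators of $M_0$ to $N$, and let $H$ be generated
by the conjugates of these lifts under $t^j$, $j\ge0$.

The lower central factors of $N$ are quotients of tensor powers of
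$M$, so $t$ satisfies a monic integer polynomial on each of them, and
hence on $H/H'$.  Thus $H/H'$ is finitely generated, and so is the
nilpotent group $H$.  Finally $\bigcup t^{-j}Ht^j$ maps onto $N/N'$,
and therefore equals $N$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of Theorem \ref{T1}]
By Theorem \ref{T2} and Lemma \ref{LBV}, the kernel of
$\GL_n(\Z G)\to K_1(\Z G)$ is $E_n(\Z G)$.  Since $\Wh(G)=0$
\cite{FL,Weg}, every matrix has the same class as some
$\diag(\pm g,1,\dots,1)$.
\end{proof}

These groups also have $\tilde K_0(\Z G)=0$ \cite{FL,Weg}, so the
last part of Lemma \ref{LBV} gives

\begin{Cor}
For $G$ as in Theorem \ref{T1}, every finitely generated projective
$\Z G$-module of rank at least $3(h+2)^6$ is free.
\end{Cor}

\section{Proof of Theorem \ref{T2}} \label{ST2}

\begin{Not}
Fix $N$, $H$ and $t$ as in Lemma \ref{Lgroup}.  We may replace $t$ by
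a positive power at any time.  Set
\[
A=\Z G,\qquad R=\Z N,\qquad R_j=t^{-j}(\Z H)t^j.
\]
Let $r$ be the Hirsch length of $G/N$, and set
\[
e=h-r+1,\qquad K=(r+1)(r+2),\qquad C=(e+1)^2.
\]
Each $R_j$ is Noetherian of Krull dimension at most $e$.

An ideal $\fc$ of $R$ is \emph{invariant} if $G$ normalizes it, and
then $\fc A=A\fc$ is an ideal of $A$.  Let $\dim\fc$ be the Krull
dimension of $R_0/(\fc\cap R_0)$, with $\dim R=-1$.  When $\fc$ is
understood we write $\bar R=R/\fc$ and $\bar A=A/\fc A$, and we write
$\bar R_j$ for the image of $R_j$.
\end{Not}

The argument for (ii) below is essentially due to Jategaonkar
\cite{Jat}.

\begin{Lem} \label{Lfactor}
Let $\fc$ be an ideal of $R$ normalized by a positive power of $t$.
\begin{enumerate}
\item[(i)] $\bar R$ has a largest nilpotent ideal.
\item[(ii)] If $\bar R$ is semiprime, then it is an order in a
semisimple Artinian ring $D$, and regular elements of $\bar R_0$ are
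regular in $\bar R$.  If $\bar R$ is prime, so is $\bar R_0$.
\end{enumerate}
\end{Lem}
\begin{proof}
We may assume that $t$ normalizes $\fc$, so that the $\bar R_j$ are
isomorphic.  Let $\mathfrak{n}_j$ be the largest nilpotent ideal of
$\bar R_j$.  The subgroup $H$ is subnormal in $t^{-1}Ht$, and at each
step of a subnormal series the largest nilpotent ideal generates a
nilpotent ideal.  Hence $\mathfrak{n}_j\subseteq\mathfrak{n}_{j+1}$.
These ideals have the same nilpotency index, so their union is the
ideal required in (i).

Now let $\bar R$ be semiprime.  Then so is each $\bar R_j$, and its
Goldie quotient ring $D_j$ has length $k$, say.  Let
$\epsilon_1,\dots,\epsilon_k$ be orthogonal primitive idempotents of
$D_0$, and let $c\in\bar R_0$ be regular.  Clearing denominators in
$\epsilon_i$ on the left and in $c^{-1}\epsilon_i$ on the right gives
$x_i,y_i\in\bar R_0$ such that $x_icy_j\ne0$ precisely when $i=j$.
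So $cD_1$ has length at least $k$, and $c$ is invertible in $D_1$.
Therefore $D_0\subseteq D_1\subseteq\cdots$.

By counting, the $\epsilon_i$ remain primitive in each $D_j$.  As the
$D_j$ have equally many simple components, inequivalent $\epsilon_i$
remain inequivalent.  Thus $D=\bigcup D_j$ is semisimple Artinian
with as many simple components as $D_0$, and (ii) follows.
\end{proof}

Suppose $\fc$ is invariant and semiprime.  Inverting the regular
elements of $\bar R$ in $\bar A$ gives a crossed product
$B=D*(G/N)$.  This ring is Noetherian of Krull dimension at most $r$
\cite[1.5.12 and \S 6.5]{MR}, so Lemma \ref{Lorder} applies with
$O=\bar A$ and $n=K$.

Next, if $\fb\supseteq\fc$ is invariant and $\fb/\fc$ is essential,
then
\begin{equation} \label{Edrop}
\dim\fb<\dim\fc,
\end{equation}
because a regular element of $\fb/\fc$ can be conjugated into
$\bar R_0$.  Finally, for each regular $s\in\bar R$, Theorem
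\ref{Tcover} of the appendix provides an essential invariant ideal
$\fb$ of $\bar R$ such that
\begin{equation} \label{Ecover}
\text{each element of $\fb\bar A$ lies in }
\sum_{l=1}^C\bar As\mu_l
\text{ for suitable }\mu_1,\dots,\mu_C\in\bar A.
\end{equation}
The $\mu_l$ depend on the element, but their number does not.

\begin{Lem} \label{Lsyzygy}
Let $\fa$ and $\fc$ be invariant ideals with $\dim\fc<d$, and let
$s\in R$.  Suppose each element of $\fa$ lies in
$\fc A+\sum_{l=1}^CAs\mu_l$ for suitable $\mu_l\in A$.  Let
$m\ge dC(K+C)$, let $\alpha\in\fa A$, and let
$\eta_1,\dots,\eta_m\in A$.  Then there are $\lambda_i\in\fa A$ with
\begin{equation} \label{Eunit}
\fc A+A\Bigl(1-\alpha-\sum\eta_i\lambda_i\Bigr)+\sum As\lambda_i=A.
\end{equation}
\end{Lem}
\begin{proof}
We use induction on $d$, the case $\fc=R$ being trivial.  By Lemma
\ref{Lfactor} there are finitely many primes minimal over $\fc$.  Let
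$\fc'$ be the intersection of those which do not contain $\fa$, and
let $\fc''$ be the intersection of the others.  Both are invariant,
and a power of $\fc'\fc''$ lies in $\fc$.

Suppose the left side of \eqref{Eunit} is proper, and take a simple
quotient of $A$ by it.  This quotient is not killed by $\fa$, because
$1-\alpha-\sum\eta_i\lambda_i\in1+\fa A$.  So it is killed by $\fc'$.
We may therefore replace $\fc$ by $\fc'$.  Now $\fc$ is semiprime and
the image of $\fa$ contains a regular element $c$ of $\bar R$.  From
here on we work in $\bar A$.

Choose $\mu_l$ with $c\in\sum_{l=1}^C\bar As\mu_l$.  Arrange the
first $C(K+C)$ indices in $K+C$ blocks of size $C$, and write them as
pairs $(j,l)$.  We shall take $\lambda_{jl}=\mu_l\xi_j$ for some
$\xi_j\in\fa\bar A$.  Setting $\theta_j=\sum_l\eta_{jl}\mu_l$, we
then have
\[
\sum_l\eta_{jl}\lambda_{jl}=\theta_j\xi_j
\qquad\text{and}\qquad
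c\xi_j\in\sum_l\bar As\lambda_{jl}.
\]
Because of the second relation, we may alter $\theta_j$ by elements
of $\bar Ac$ without changing the left side of \eqref{Eunit}.  Apply
the right-handed Lemma \ref{Lorder} to the elements
$\theta_jc^{-1}$, $j\le K$, with $L=\bar A$.  After such an
alteration it gives $\sum_{j\le K}\theta_jB=B$.

Hence there are a regular $c'\in\bar R$ and $b_{ij}\in\bar A$ with
\[
\theta_{K+j}\,c'=\sum_{i=1}^K\theta_ib_{ij}\qquad(1\le j\le C).
\]
For arbitrary $\nu_1,\dots,\nu_C\in\bar A$, put
\[
\xi_{K+j}=c'c\,\nu_j,\qquad
\xi_i=-\sum_{j=1}^Cb_{ij}\,c\,\nu_j\quad(i\le K).
\]
These elements lie in $\fa\bar A$ and satisfy $\sum\theta_j\xi_j=0$.
Also the left side of \eqref{Eunit} will contain $s'\nu_j$ for each
$j$, where $s'=cc'c$ is regular.

Let $\fb$ be the ideal which \eqref{Ecover} provides for $s'$.  It
does not depend on the $\nu_j$.  By \eqref{Edrop}, we may apply the
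inductive hypothesis to the preimage of $\fb$ and the remaining
indices.  Writing $\sum'$ for a sum over those indices, we obtain
$\lambda_i$ and $\beta\in\fb\bar A$ with
\[
1-\beta\in\bar A\Bigl(1-\alpha-\sum\nolimits'\eta_i\lambda_i\Bigr)
+\sum\nolimits'\bar As\lambda_i.
\]
Now choose the $\nu_j$ so that $\beta\in\sum\bar As'\nu_j$.  Since
$\sum\theta_j\xi_j=0$, the left side of \eqref{Eunit} contains both
$1-\beta$ and $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $m=(e+1)C(K+C)$.  We shall show by induction on $d\le e+1$ that
if $\fc$ is invariant and $\dim\fc<d$, then $\bar A$ satisfies the
stable rank condition for $n=d(K+m)$.  The case $\fc=R$ is trivial,
and by Lemma \ref{Lfactor}(i) we may assume that $\fc$ is semiprime.

Let $L$ be a left ideal which generates $\bar A$ together with $n$
given elements.  Call these $x_1,\dots,x_K$, $y_1,\dots,y_m$ and
$z_1,\dots,z_{(d-1)(K+m)}$.  By Lemma \ref{Lorder}, moves on the
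$x_i$ make $\sum\bar Ax_i$ contain a regular element of $\bar R$.  By
the Ore condition there is then a regular $s\in\bar R$ with
$sy_i\in\sum\bar Ax_j$ for all $i$.  Let $\fa$ be the ideal which
\eqref{Ecover} provides for $s$.  By \eqref{Edrop} and induction,
moves on the $z_i$ give $\fa\bar A+\sum\bar Az_i=\bar A$.

Set $M=\bar A/(\sum\bar Ax_i+\sum\bar Az_i)$, and use the same
letters for elements of $\bar A$ and their images in $M$.  Then
$M=\fa M$, and $sy_i=0$ in $M$.  Choose $w\in L$ with
$M=\bar Aw+\sum\bar Ay_i$.  As $w\in\fa M$, we have
\[
w=\alpha w-\sum\eta_iy_i\quad\text{in }M
\]
for some $\alpha\in\fa\bar A$ and $\eta_i\in\bar A$.  Take
$\lambda_i$ from Lemma \ref{Lsyzygy}, and let
$M'=M/\sum\bar A(y_i+\lambda_iw)$.  In $M'$ we have
$y_i=-\lambda_iw$.  So $w$ generates $M'$, and it is killed by
$1-\alpha-\sum\eta_i\lambda_i$ and by every $s\lambda_i$.  Therefore
$M'=0$, which completes the induction.

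Taking $\fc=0$ and $d=e+1$, and using $e+1\le h+2$ and
$K,C\le(h+2)^2$, we conclude that
\[
\sr(A)\le(e+1)(K+m)\le(h+2)^3+2(h+2)^6<3(h+2)^6.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T3}}

We detect a non-elementary matrix by the degree of a map to a sphere.
The use of real points for such purposes goes back to Swan
\cite{Swa}, and Evans \cite{Eva} applied it to modules over group
rings.

Write $n=k+1$, so that $k\ge2$ is even.  Let
$u,x,y_1,\dots,y_{2k-1}$ be a basis of $\Z^{2n-1}$, and let $t$ be
the generator of $\Z$.  Conjugation by $t$ inverts these elements,
and we denote it by a bar.  Let $\mathbb{T}$ be the torus of unitary
characters of $\Z^{2n-1}$, with coordinates $u=e^{i\psi}$,
$x=e^{i\theta}$ and $y_j=e^{i\phi_j}$.

Each $p\in\mathbb{T}$ gives a real representation $\rho_p$ of $\Z G$
on $\mathbb{C}$, in which $\Z^{2n-1}$ acts through $p$ and $t$ acts
by complex conjugation.  For $g\in\GL_n(\Z G)$, let $\deg g$ be the
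degree of the map
\[
\mathbb{T}\longrightarrow\mathbb{C}^n\setminus0\simeq S^{2n-1},\qquad
p\longmapsto\rho_p(g)(1,0,\dots,0)^T.
\]
If $g\in\pm G\cdot E_n(\Z G)$, then scaling the off-diagonal entries
of the elementary factors deforms this map into a circle, so
$\deg g=0$.

In $S=\Z[x^{\pm1},y_1^{\pm1},\dots,y_{2k-1}^{\pm1}]$ define
\begin{gather*}
v_0=(x-x^{-1})(1+x^3+x^{-3})(x^4-1+x^{-4}),\qquad
v_j=y_j-1\quad(j\ge1),\\
w_j=v_{2j-2}+xv_{2j-1}\quad(1\le j\le k).
\end{gather*}
Let $J=(x^4-1+x^{-4},v_1,\dots,v_{2k-1})$, and let $W\subseteq J$ be
the ideal generated by all the $w_j$ and $\bar w_j$.

\begin{Lem} \label{Lcolumn}
There is $z\in S$ with $\bar z=z$, $1-z\in J$ and $zJ\subseteq W$.
The entries of the column $f=(1-z+zt,w_1,\dots,w_k)^T$ generate
$\Z G$ as a left ideal.
\end{Lem}
\begin{proof}
We have $S/J=\Z[\zeta]$, where $\zeta$ is a primitive $24$th root of
unity.  In this ring $\zeta-\zeta^{-1}$ and
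$1+\zeta^3+\zeta^{-3}=1\pm\sqrt2$ are units.  Thus the $v_j$ generate
$J/J^2$.  Modulo $J^2$ we have $\bar v_j\equiv-v_j$, so
$w_j+\bar w_j\equiv(x-x^{-1})v_{2j-1}$.  It follows that $J=W+J^2$.
Hence $J/W$ is generated by an idempotent.  This idempotent is
unique, so it is fixed by the bar.  Lift it to $\epsilon\in J$ and
put $z=1-\epsilon\bar\epsilon$.

Note that $z$ is central in $\Z G$.  Let $v$ be the canonical
generator of the quotient of $\Z G$ by the entries of $f$.  Then
$(1-z)v=-ztv$ and $(1-z)t^{-1}v=-zv$, while
$\bar w_jt^{\pm1}v=t^{\pm1}w_jv=0$.  So $\bar w_j$ kills $(1-z)v$ and
$zv$, and hence $Wv=0$.  In particular $z(1-z)v=0$.  Multiplying
$(1-z)v=-ztv$ by $z$ now gives $ztv=0$.  Therefore $zv=(1-z)v=0$ and
$v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma \ref{Lcolumn} there is a row $c$ with $cf=1$.  The matrix
$1+f(u-1)c$ has inverse $1+f(u^{-1}-1)c$.  Put
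\[
g=u^{-1}\bigl(1+f(u-1)c\bigr),
\]
so that $gf=u^{-1}fu$.  The function $z$ is real on $\mathbb{T}$, so
$\rho_p(f)1=(1,w_1,\dots,w_k)^T$.  This vector is homotopic to
$(1,0,\dots,0)^T$ through nonzero vectors.  Hence $\deg g$ is the
degree of
\[
F(p)=\rho_p(u^{-1}fu)1=(1-z+ze^{-2i\psi},w_1,\dots,w_k)^T.
\]

We count the preimages of the ray through $(-1,0,\dots,0)^T$.  At
such a point $W$ vanishes, so $z$ is $0$ or $1$.  We must then have
$z=1$, so that $J$ vanishes, and $e^{-2i\psi}=-1$.  This gives the
sixteen points
\[
\psi=\pm90^\circ,\qquad
\theta\in\{\pm15^\circ,\pm75^\circ,\pm105^\circ,\pm165^\circ\},\qquad
\phi_j=0.
\]
At each of them the $\psi$-derivative of the imaginary part of the
first coordinate is $2$, and the $w_j$ do not involve $\psi$.  Also
$dv_j=i\,d\phi_j$ for $j\ge1$, and $dv_0=i\kappa\,d\theta$, where
\[
\kappa=-16\sin\theta\,\sin4\theta\,(1+2\cos3\theta).
\]
So the Jacobian of $(w_1,\dots,w_k)$ with respect to
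$(\theta,\phi_1,\dots,\phi_{2k-1})$ is $\kappa\sin^k\theta$.

At $\theta=15^\circ,75^\circ,105^\circ,165^\circ$, both $\sin4\theta$
and $1+2\cos3\theta$ have signs $+,-,+,-$.  Since $\kappa$ is an even
function, it is negative at all sixteen points.  As $k$ is even, the
local degrees agree and $\deg g=\pm16$.  Thus
$g\notin\pm G\cdot E_n(\Z G)$.

For the last assertion, let $V$ be a free abelian subgroup of
$\mathbb{C}$ of countably infinite rank, and consider the group of
matrices
\[
\begin{pmatrix}(-1)^j&a&0\\0&1&0\\0&0&2^j\end{pmatrix}
\qquad(a\in V,\ j\in\Z).
\]
This group is torsion-free and metabelian, and it retracts onto
$\Z^{2n-1}\rtimes\Z$ for every $n$.  Clearly \eqref{Emain} passes to
retracts, and the result follows.
\end{proof}

\section{Appendix} \label{Sappendix}

We keep the notation of Section \ref{ST2}.  It remains to establish
\eqref{Ecover}.

\begin{Thm} \label{Tcover}
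Let $\fc\ne R$ be a semiprime invariant ideal and let $s\in\bar R$ be
regular.  Then $\bar R$ has an essential invariant ideal $\fb$ such
that each element of $\fb\bar A$ lies in $\sum_{l=1}^C\bar As\mu_l$
for suitable $\mu_l\in\bar A$.
\end{Thm}

We first pass to a central subring, and then prove a commutative
version of the theorem.

\begin{Lem} \label{Lcenter}
Let $P$ be a prime ideal of $R$ normalized by $t$.  Let $\bar N$ and
$\bar H$ be the images of $N$ and $H$ in $\bar R=R/P$, and let $Z$ be
the center of $\bar N$.  Then every nonzero ideal $J$ of $\bar R_0$
has nonzero intersection with the subring $\Lambda_0$ generated by
$Z\cap\bar H$.
\end{Lem}
\begin{proof}
The groups $t^{-j}\bar Ht^j$ are isomorphic finitely generated
nilpotent groups.  So $\bar H$ has finite index in each of them, and
they all have the same finite torsion subgroup $T$.  Let $\Delta$ be
the group of elements of $\bar H$ with finitely many
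$\bar H$-conjugates.

Roots are unique in $\bar N/T$, so $[\Delta,\bar N]\le T$.  If
$x\in\Delta$, then some power $x'$ of $x$ centralizes $T$, and
$(x')^{|T|}\in Z$.  Thus $Z\cap\bar H$ has finite index in $\Delta$.
By Lemma \ref{Lfactor}, $\bar R_0$ is prime.  So the subring
$\Lambda_1$ generated by the center of $\bar H$ is a domain, and it
is integral over $\Lambda_0$.  It will therefore suffice to show that
$J\cap\Lambda_1\ne0$.

We use the following theorem of Zalesskii and Roseblade
\cite[theorem C1]{Ros}.  If $k$ is a field and $\fp$ is a prime of
$k\bar H$ such that $\bar H$ embeds in $k\bar H/\fp$, then $\fp$ is
generated by $\fp\cap k\Delta$.

Suppose $J\cap\Lambda_1=0$.  Let $F$ be the field of fractions of
$\Lambda_1$ and let $k$ be its prime field.  Choose a maximal ideal
$\mathfrak{m}\supseteq J$ of the prime ring $F\bar R_0$.  The
preimages of $0$ and $\mathfrak{m}$ in $k\bar H$ are distinct primes.
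The group $\bar H$ embeds modulo both of them, since its center does.
The $F$-span of $\Delta$ is finite dimensional, and any two of its
nonzero $\bar H$-invariant ideals have nonzero product.  So it has no
nonzero proper invariant ideal, and it meets $\mathfrak{m}$
trivially.  Hence the two primes have the same intersection with
$k\Delta$, a contradiction.
\end{proof}

The density argument in the next proof is of the kind used by Bell,
Ghioca and Tucker \cite{BGT}.

\begin{Lem} \label{Ltranslates}
Let a finitely generated abelian group $Q_1$ act on a commutative
domain $\Lambda$.  Let $t\in Q_1$, and let $\Lambda_0$ be a finitely
generated subring of dimension at most $e$ with
$t\Lambda_0\subseteq\Lambda_0$ and $\Lambda=\bigcup t^{-j}\Lambda_0$.
If $0\ne z\in\Lambda$, then $\Lambda$ has a nonzero $Q_1$-invariant
ideal, each finite subset of which lies in an ideal generated by
$e+1$ translates of $z$.
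\end{Lem}
\begin{proof}
We may assume $z\in\Lambda_0$.  Let $a_1,\dots,a_p$ consist of $t$
and the elements $t^jg^{\pm1}$, where $g$ runs over a finite
generating set of $Q_1$, and $j$ is fixed and so large that every
$a_i$ maps $\Lambda_0$ into itself.  For $m\in\mathbb{N}^p$ write
$a^m=\prod a_i^{m_i}$.  Fix a translation invariant, finitely
additive probability measure on $\mathbb{N}^p$.

Call an ideal $J$ of $\Lambda_0$ \emph{good} if there is a nonzero
invariant ideal $\fb$ of $\Lambda$ such that for each $b\in\fb$ we
have $t^jb\in J$ for all large $j$.  Products of good ideals are
good, and so are ideals containing a good ideal.  It will suffice to
find a good ideal generated by $e+1$ translates of $z$, because a
finite subset of $\fb$ then lies in $t^{-j}J$ for some $j$.

We claim that a prime $\fp$ of $\Lambda_0$ is good if
$\{m\mid a^mz\in\fp\}$ has positive measure.  Choose an ideal
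$\fq\ni z$ of $\Lambda_0$ which is maximal subject to
\[
X=\{m\mid a^m\fq\subseteq\fp\}
\]
having positive measure.  The translates of $X$ in the $i$th
direction cannot all have null pairwise intersections.  So for some
$k\ge1$, the set of $m$ with $a^m(\fq+a_i^k\fq)\subseteq\fp$ has
positive measure.  By maximality $a_i^k\fq\subseteq\fq$, and we may
take the same $k$ for all $i$.

Now $\fb_1=\bigcup_jt^{-kj}\fq$ is a nonzero ideal of $\Lambda$.  It
is stable under $t^{\pm k}$ and the $a_i^k$, and hence under all
$k$th powers in $Q_1$.  So it has finitely many translates, and their
intersection $\fb$ is nonzero and invariant.  Fix $m\in X$.  If
$b\in\fb$ and $0\le i<k$, then $a^{-m}t^ib\in\fb_1$.  Therefore
$t^{kj+i}b\in a^m\fq\subseteq\fp$ for all large $j$, which proves the
claim.

Start with $J=0$.  By the claim, there is $m$ such that $a^mz$ lies
outside all those minimal primes of $J$ which are not good.  Adjoin
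$a^mz$ to $J$ and repeat.  After $i$ steps, every minimal prime of
$J$ which is not good has height at least $i$.  So after $e+1$ steps
all the minimal primes of $J$ are good.  As $J$ contains a product of
them, it is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tcover}]
Let $P_1,\dots,P_k$ be the minimal primes of $\bar R$.  Choose
$G_1\ge N$ of finite index in $G$ such that $G_1/N$ is abelian and
$G_1$ normalizes each $P_i$.  We may assume $t\in G_1$.  Let
$I_i=\bigcap_{j\ne i}P_j$, and choose $f_i\in I_i$ which is regular
modulo $P_i$.

Fix $i$, and work for the moment in the quotient of $\Z G_1$ by the
ideal which $P_i$ generates.  Let $\Lambda$ be the subring generated
by the center of the image of $N$.  Some conjugate of $sf_i$ under a
power of $t$ lies in the image of $R_0$.  By Lemmas \ref{Lbounded}
and \ref{Lcenter}, a left ideal generated by $e+1$ right multiples of
$sf_i$ contains a nonzero element $z\in\Lambda$.

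Apply Lemma \ref{Ltranslates} with $Q_1=G_1/N$ and with $\Lambda_0$
as in Lemma \ref{Lcenter}.  Note that $gzg^{-1}$ generates the same
left ideal as $zg^{-1}$.  We obtain a $G_1$-invariant ideal
$\fb_i\supsetneq P_i$ of $\bar R$ with the following property.
Modulo $P_i$, each finite subset of $\fb_i$ lies in the left ideal
generated by $sf_i\mu_{i1},\dots,sf_i\mu_{iC}$, for suitable
$\mu_{il}\in\Z G_1$.

Given such elements for every $i$, put $\mu_l=\sum_if_i\mu_{il}$.
Since $I_iP_i=0$ and $f_j\in P_i$ for $j\ne i$, left multiplication
by $I_i$ carries the $i$th finite subset into $\sum_l\bar As\mu_l$.
Hence every finite subset of $\sum_iI_i\fb_i$ lies in a left ideal of
this form.

The ideal $\sum_iI_i\fb_i$ is essential and $G_1$-invariant.  Let
$\fb$ be the intersection of its finitely many $G$-conjugates, which
is essential and invariant.  Each element of $\fb\bar A=\bar A\fb$
lies in the left ideal generated by a finite subset of $\fb$, and the
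proof is complete.
\end{proof}

\end{document}
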